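# The Greatest Structural Bisimulation for Control Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonelli, Kesner and Viso exhibited a structural equivalence $\simeq$ that is a strong bisimulation for $\Lambda M$, a refinement of Parigot's $\lambda\mu$-calculus. We determine the greatest such equivalence. We define a decidable congruence $\cong$ that strictly contains $\simeq$ and even relates terms with different polarized proof-nets, and we prove that it is a strong bisimulation. We then prove the converse: every equation scheme whose instances are strongly bisimilar in all contexts holds in $\cong$. No linearity, typing or termination hypothesis is needed. If equations between particular terms are allowed in place of schemes, the greatest congruence that is a strong bisimulation is not recursively enumerable.

**Keywords.** Lambda-mu calculus, structural equivalence, strong bisimulation, completeness.

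## 1 Introduction

A structural equivalence identifies expressions that differ only in how their parts are arranged. Its axioms, such as $P\parallel Q\equiv Q\parallel P$ in CCS, are *schemes*: their leaves are metavariables. Such an equivalence should be a *strong bisimulation*, so that each step of an expression is matched by exactly one step of any equivalent expression. Once a list of axioms has this property, one wants to know whether any axiom is missing. We settle this question for a $\lambda$-calculus with control operators.

**Classical $\sigma$-Equivalence.** Regnier's $\sigma$-equivalence [15] identifies $\lambda$-terms with the same proof-net. It gives a strong bisimulation once $\beta$-reduction is decomposed using explicit substitutions [1, 2]. Laurent [11] extended $\sigma$-equivalence to the $\lambda\mu$-calculus [14], where it corresponds to equality of polarized proof-nets (PPN). Kesner, Bonelli and Viso [8] introduced $\Lambda M$ in order to extract a strong bisimulation $\simeq$ from Laurent's relation. Our starting point is the revised form of their theorem [4]. Its authors note that $\simeq$ does not relate all terms with the same reduction behaviour.

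**Beyond Proof-Nets.** The axioms of [4, 8] are derived from equality of PPN. This method misses sound equations, such as the following.

$$
\begin{array}{lrcll}
(\mathsf{swap}) & [\alpha]\lambda x.\mu\beta.[\alpha]\lambda y.t &\cong& [\alpha]\lambda y.\mu\beta.[\alpha]\lambda x.t & \beta\neq\alpha\\
(\mathsf{perm}) & (\mu\alpha.[\alpha]\lambda xy.\mu\beta.[\alpha]\lambda x'y'.t)\,u\,v &\cong& (\mu\alpha.[\alpha]\lambda yx.\mu\beta.[\alpha]\lambda y'x'.t)\,v\,u & \beta\ne\alpha,\ \alpha\notin t\\
(\mathsf{dead}) & t[x/\lambda y.u] &\cong& t[x/u] & x\notin t,\ y\notin u\\
(\mathsf{tip}) & \mu\alpha.c[\![\gamma/^{\alpha}u]\!] &\cong& \mu\alpha.[\alpha](\mu\gamma.c)\,u & \alpha,\gamma\notin c
\end{array}
$$

In $\mathsf{swap}$, the two abstractions always receive the same argument in the same step, so their variables can be exchanged. Yet for $t=x$ the two sides are typable and have different PPN: only the right one has a par node with two weakened premises. Since $\sigma$-equivalent typed objects have the same PPN [11, Thm. 41], $\mathsf{swap}$ does not follow even from all of Laurent's equations.

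**Towards the Greatest Strong Bisimulation.** We replace PPN by nets in which a continuation is an unordered group of bindings, and then discard the parts of a net that reduction never uses. This yields $\cong$. The harder task is to show that nothing more can be discarded. Steps are unlabelled and we allow no observation of results, so a net must be recovered from the branching structure of reduction alone.

**Contributions.** For the calculus and reduction of [4], we give:

1. A decidable congruence $\cong$ that strictly contains $\simeq$ and is a strong bisimulation, with a bijection between redexes (Thms. 8 and 14).
2. A decidable necessary and sufficient condition for a scheme to be sound for strong bisimilarity (Thm. 13). It follows that $\cong$ is the greatest structural equivalence that is a strong bisimulation (Thm. 14).
3. A proof that no effective axiomatization exists without the restriction to schemes (Prop. 15).

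**Structure of the Paper.** Sec. 2 recalls $\Lambda M$ and defines schemes. Sec. 3 introduces nets and Sec. 4 defines $\cong$. Sec. 5 gives the bisimulation result. Sec. 6 shows how to observe nets, and Sec. 7 derives completeness. Sec. 8 discusses related work. The technical lemmas are proved in the appendices.

## 2 The $\Lambda M$-calculus

**Preliminary Concepts.** A symmetric relation $\mathcal R$ is a **strong bisimulation** for $\to$ if $o\mathrel{\mathcal R}p$ and $o\to o'$ imply $p\to p'$ for some $p'$ with $o'\mathrel{\mathcal R}p'$. The greatest one is **bisimilarity**, written $\sim$. We abbreviate "strongly normalizing" to SN.

**Syntax.** Terms, commands and stacks are given by

$$t::=x\mid t\,t\mid\lambda x.t\mid\mu\alpha.c\mid t[x/t]\qquad c::=[\alpha]t\mid c[\![\alpha/^{\beta}s]\!]\qquad s::=t\mid t\cdot s.$$

An **object** is a term or a command. The explicit substitution $t[x/u]$ binds $x$ in $t$. The explicit replacement $c[\![\alpha/^\beta s]\!]$ binds $\alpha$ in $c$ and has $\beta$ free. We work up to renaming of bound symbols, and write $t::s$ for $t$ applied successively to the elements of $s$.

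The replacement $\{\!\{\alpha/^\beta s\}\!\}$ avoids capture and commutes with all constructors, except that

$$[\alpha]t\ \text{ becomes }\ [\beta](t'::s),\qquad c[\![\gamma/^\alpha s_0]\!]\ \text{ becomes }\ c'[\![\gamma/^\beta s_0'\cdot s]\!],$$

where primes denote recursive calls.

**Semantics.** Let $\mathtt L$ range over lists of explicit substitutions. The following rules apply in any context, without capture, and with $\beta$ fresh in $\mathtt{dM}$.

$$
\begin{array}{rclcrcl}
\mathtt L\langle\lambda x.t\rangle\,u&\mapsto_{\mathtt{dB}}&\mathtt L\langle t[x/u]\rangle&&t[x/u]&\mapsto_{\mathtt S}&t\{x/u\}\\
\mathtt L\langle\mu\alpha.c\rangle\,u&\mapsto_{\mathtt{dM}}&\mathtt L\langle\mu\beta.c[\![\alpha/^\beta u]\!]\rangle&&c[\![\alpha/^\beta s]\!]&\mapsto_{\mathtt R}&c\{\!\{\alpha/^\beta s\}\!\}
\end{array}
$$

A position or context is **linear** if it enters no argument of an application, no argument of an explicit substitution, and no stack. The replacement $c[\![\alpha/^\beta s]\!]$ is linear if $\alpha$ occurs exactly once in $c$, at a linear position. **Plain reduction** consists of $\mathtt{dB}$, $\mathtt{dM}$, and $\mathtt R$ on linear replacements. Its normal forms are called **plain**.

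Plain reduction terminates. Weigh the argument of $t\,u$, and each stack element of $c[\![\alpha/^\beta s]\!]$, by the number of $\mu$'s at linear positions of $t$, resp. $c$. Then the triple (number of $\lambda$'s, total weight, number of explicit replacements) decreases lexicographically.

**Meaningful reduction** is defined on plain objects: $o\rightsquigarrow o'$ if $o'$ is a plain form of an $\mathtt S$- or $\mathtt R$-reduct of $o$. By Lem. 3, nothing below depends on which plain form is taken.

The relation $\simeq$ of [4] is generated on plain objects, under contexts, by the following axioms, subject to the conditions that preserve scopes:

- an explicit substitution, an explicit replacement, or a prefix $[\alpha]\mu\beta$ commutes with linear contexts;
- two adjacent prefixes of the form $[\alpha]\lambda x.\mu\beta$ commute;
- $\mu\alpha.[\alpha]t\simeq t$ if $\alpha\notin t$.

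The main theorem of [4] says that $\simeq$ is a strong bisimulation for $\rightsquigarrow$. We follow [4] rather than [8], where linear replacement on a named term is an equation. That equation relates the irreducible $([\alpha]\lambda x.x)[\![\alpha/^\beta y]\!]$ to the reducible $[\beta]x[x/y]$, which is avoided by making it a plain step.

**Schemes.** A **scheme** is built from the grammar above, with the production $t::=x$ removed and with **holes** $X(\vec x;\vec\alpha)$ added as terms and as commands. Here $X$ is a metavariable, and its parameters are variables and names, as in [9]. A **filling** $\theta$ assigns to each metavariable an object with formal parameters. The instance $l\theta$ puts this object in each hole of $X$, renames the formal parameters to the actual ones, and captures nothing else.

A side condition $x\notin t$ is expressed by omitting a parameter. Metavariables and parameters may be repeated, a metavariable may occur on one side only, and binders may be vacuous. An axiom mentioning an arbitrary context or stack stands for a family of equations. Thus the axioms of $\simeq$, those of Regnier and Laurent, and the four laws of Sec. 1 are all equations between schemes.

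**Definition 1.** An equation $l=r$ between schemes is **sound** if the plain forms of $\mathtt O\langle l\theta\rangle$ and $\mathtt O\langle r\theta\rangle$ are bisimilar for every filling $\theta$ and context $\mathtt O$. An equivalence on plain objects is **structural** if it is generated by all these pairs of plain forms, for some set of equations between schemes.

## 3 Nets

**Syntax.** We use a supply of **atoms** large enough to choose fresh infinite sequences. Each variable is an atom, and each name $\alpha$ has its own sequence $\bar\alpha=\alpha_0\alpha_1\cdots$ of atoms. There is also an atom $\bot$, which is never bound.

- A **value** is an atom $a$, an underlined atom $\underline a$ with $a\neq\bot$, or a **box** $\lambda\bar p.P$. The infinite sequence $\bar p$ of **ports** is bound in the body $P$.
- A **call** $a\langle\bar v\rangle$ has a head $a$, which is not a port, and an infinite sequence of values, none underlined.
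- A **group** is a nonempty, possibly infinite, *set* of bindings $a/v$. The $a$'s are its atoms, and it **holds** the boxes among the $v$'s.
- A **body** is a finite multiset of calls followed by groups $[G_1]\cdots[G_n]$. Each group binds its atoms in everything to its left, its **scope**.

A **net** is a body or a box, with finitely many boxes altogether. Nets are taken up to renaming of bound atoms and exchange of adjacent independent groups. The **surface** of a body consists of the heads and arguments of its calls and the values of its groups. It excludes the interiors of boxes.

Substitution of values for atoms has two special clauses. First, an underline survives only when an underlined atom is substituted at an underlined occurrence. Second, substituting $\lambda\bar p.P$ for the head of $a\langle\bar v\rangle$ **opens** the box: the call is replaced by $P\{\bar p/\bar v\}$, whose calls and groups join the surrounding body.

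To **execute** a binding is to delete it and perform its substitution. An empty group disappears. By the usual substitution lemma, executions commute, provided that all copies of a duplicated binding are executed.

**Semantics.** A group is **linear** if each of its atoms occurs exactly once, as a value on the surface of the group's own body. Let $\mathsf{lin}$ execute all linear groups. Let $\mathsf{pur}$ repeatedly execute all bindings $a/\bot$. Put $\mathsf{nf}=\mathsf{lin}\circ\mathsf{pur}$.

**Definition 2.** A **redex** is a group that holds a box. The operation $\mathsf{fire}_G$ executes those bindings of $G$ whose value is a box or an underlined atom. A **step** is $P\to_G\mathsf{nf}(\mathsf{fire}_G\,P)$, for a redex $G$.

A net is **uniform** if the atoms of any group occur equally often on each surface, and an atom of a group that occurs as a head is alone in its group and occurs only as a head. The **multiplicity** of a group is then the number of occurrences of any one of its atoms. In a uniform net, executing a linear group or a binding $a/\bot$ preserves the number of occurrences of each remaining bound atom on each surface. Hence these executions may be done in any order.

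**Translation.** A term $t$ and a sequence $\bar v$ give a body $|t|\bar v$. A term alone gives the box $|t|=\lambda\bar p.\,|t|\bar p$, and stacks are translated elementwise.

$$
\begin{array}{rclcrcl}
|x|\bar v&=&x\langle\bar v\rangle&&|t\,u|\bar v&=&|t|(|u|\cdot\bar v)\\
|\lambda x.t|(v\cdot\bar v)&=&(|t|\bar v)[x/v]&&|t[x/u]|\bar v&=&(|t|\bar v)[x/|u|]\\
|\mu\alpha.c|\bar v&=&|c|[\bar\alpha/\bar v]&&|[\alpha]t|&=&|t|\bar\alpha\\
|c[\![\alpha/^\beta s]\!]|&=&|c|[\bar\alpha/|s|\cdot\underline{\bar\beta}]
\end{array}
$$

The net of an object is $\mathcal N(o)=\mathsf{lin}\,|o|$.

Each entry of $\bar v$ is used exactly once in $|t|\bar v$, on the surface. It follows that $|o|$ is uniform. The atomic values of a group are distinct and come from a single group, port sequence or free name, called its **parent**. If one of them is underlined, then all are, they exhaust the atoms of the parent, and the group holds a box. We then call the group **underlined**. Executing linear groups preserves these properties.

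**Lemma 3 (Translation).**

1. Plain steps preserve $\mathcal N$.
2. If $o$ is plain, its explicit substitutions and replacements are in bijection with the redexes of $\mathcal N(o)$. If $o\rightsquigarrow o'$ contracts the operator corresponding to $G$, then $\mathsf{fire}_G\,\mathcal N(o)$ is uniform and $\mathcal N(o)\to_G\mathcal N(o')$.

*Proof.* See App. A. ∎

In particular, two plain objects are bisimilar iff their nets are.

A command hole is translated to a leaf, placed among the calls, in which each name parameter is replaced by its sequence of atoms. A group with an atom in such a leaf is not linear. A term hole $X(\vec x;\vec\alpha)$ is read as $\mu\kappa.X'(\vec x;\vec\alpha,\kappa)$. This reading does not change the nets of the instances, because $\mathcal N(\mu\kappa.[\kappa]t)=\mathcal N(t)$ for fresh $\kappa$.

## 4 Structural Equivalence for $\Lambda M$

Equality of nets already validates the axioms of $\simeq$: the first two exchange independent groups, and the third executes a linear group. It also validates $\mathsf{swap}$, and it validates $\mathsf{perm}$ by exchanging the bound atoms $\alpha_0$ and $\alpha_1$. Two further identifications are needed.

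**Bundles.** A box that is never opened has no use for its ports. Several such boxes that always travel together behave as one. A **bundling** of a net is a family of disjoint nonempty sets of bindings, called **bundles**, each contained in one group, such that:

- (B1) the values of a bundle are either all boxes, or are the atoms of another bundle, each taken once, with all or none underlined;
- (B2) the atoms of a bundle occur only as values in bundles.

The operation $\mathsf{mer}$ replaces each bundle by a single binding. For a bundle of boxes, the new value is a box with unused ports. Its body is the union of their bodies, with all their ports replaced by $\bot$. For a bundle of atoms, the new value is the atom standing for that bundle, with the same underlining.

**Funnels.** A **funnel** is a sequence $H_0,\dots,H_r$ of groups of one body, with $r\ge1$, such that:

- (F1) the atoms of $H_0$ do not occur;
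- (F2) for $1\le i\le r$, the atomic values of $H_{i-1}$ are the atoms of $H_i$, underlined and each taken once, and all other occurrences of these atoms lie in boxes of $H_0,\dots,H_{i-1}$;
- (F3) $H_r$ has no underlined value.

We call $H_0$ the **tip**. To **straighten** it is to remove the underlines from its values.

**The Relation $\cong$.**

**Definition 4.** A net $Q$ is an **abstraction** of an object or scheme $o$, written $o\rhd Q$, if it is obtained from $\mathsf{pur}(\mathsf{mer}\,\mathcal N(o))$, for some bundling, by straightening some tips. The relation $\cong$ is the least equivalence relating objects that have a common abstraction.

The law $\mathsf{dead}$ uses a bundle with one binding. The law $\mathsf{tip}$ uses a funnel with $r=1$ if $\alpha$ occurs in $u$, and is an equality of nets otherwise.

**Cores.** Schemes have a canonical abstraction. The **source** of an atom is the box, port or free atom reached by following bindings from it. A group **carries** the sources of its atoms, and **inherits** those that it does not hold. Since its atomic values are distinct and come from one parent, a group carries each source at most once.

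In the net of a scheme, a box held by a group is **live** if it is the source of an atom in a hole, and **dead** otherwise. Two dead boxes are **twins** if the same groups carry them. For each twin class and each group carrying it, take the bindings whose source is in that class. These sets form a bundling.

**Definition 5.** $\mathsf{core}(l)$ is the abstraction of the scheme $l$ given by this bundling, with all tips straightened.

## 5 The Strong Bisimulation Result

We need two lemmas, both proved in App. B.

**Lemma 6.** Let $o$ be plain and $o\rhd Q$. The redexes of $\mathcal N(o)$ and $Q$ are in bijection, and corresponding steps $o\rightsquigarrow o'$ and $Q\to Q'$ satisfy $o'\rhd Q'$.

**Lemma 7.** Let $\Phi$ be one of the following operations:

- placing an object in a fixed context;
- applying a fixed filling to a scheme;
- replacing every variable occurrence $x$ of an object by $t\{y/x\}$, for fixed $t$ and $y$, with no other capture.

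If $o$ and $p$ have a common abstraction, then so do $\Phi o$ and $\Phi p$.

**Theorem 8 (Strong Bisimulation).** The relation $\cong$ is a congruence that strictly contains $\simeq$. If $o\cong p$ are plain, there is a bijection between their explicit operators such that corresponding steps $o\rightsquigarrow o'$ and $p\rightsquigarrow p'$ satisfy $o'\cong p'$.

*Proof.* Congruence follows from Lem. 7. The inclusion was checked in Sec. 4. It is strict because $\mathsf{dead}$ changes the number of $\lambda$'s, which $\simeq$ preserves.

Take a chain from $o$ to $p$ in which neighbours have a common abstraction. By Lem. 3(1), its members may be assumed plain. Compose the bijections given by Lems. 3(2) and 6. ∎

## 6 Observing Nets

The lemmas of this section are proved in Apps. C and D.

**Tracking.** Fix finitely many free variables. We call them, and their occurrences, **markers**. In a step at a redex of multiplicity $k$, each marker inside the redex has $k$ **copies**, and every other marker has one.

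A **tracking** is a set of triples $(R,f,R')$, where $f$ is a bijection between the markers of the nets $R$ and $R'$ that preserves the underlying variable. Each step on either side must be answered by a step on the other, leading to a triple $(R_1,f_1,R_1')$ of the set in which $f_1$ maps the copies of each marker $a$ onto those of $f(a)$. A triple is **tracked** if it belongs to a tracking.

**Lemma 9 (Tracking).** Let $\mathcal N(o)$ and $\mathcal N(p)$ be SN. There is a substitution $\tau$ of terms for markers such that, if $\mathcal N(o\tau)\sim\mathcal N(p\tau)$, then some triple $(\mathcal N(o),f,\mathcal N(p))$ is tracked.

**Tests.** From now on, $w$ and $\delta$ denote vacuous binders, and $\omega$ is a fixed fresh name. A scheme is **closed** if it has the form $[\omega](\mu\delta.Z(y))[y/l_0]$, where $l_0$ has no free variables or names.

Fix $K\ge1$. Fill each command hole $X(x_1,\dots,x_n;\alpha^1,\dots,\alpha^k)$ with

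$$[\omega]\,m\big[\,w/\ \mu\delta.[\alpha^1]\lambda\vec y^{\,1}.\ \cdots\ \mu\delta.[\alpha^k]\lambda\vec y^{\,k}.\ \mu\delta.[\omega]\,m_X\,\pi_1\cdots\pi_{n+kK}\,\big].$$

Each $\vec y^{\,j}$ has length $K$. If $z_1,\dots,z_{n+kK}$ lists the $x$'s and $y$'s, then

$$\pi_i=[w/z_i\,q_{i1}\cdots q_{iK}]\,[w/z_i\,q_{i1}\cdots q_{iK}].$$

The variables $m$, $m_X$ and $q_{ij}$ are fresh markers. For closed $l$, let $T_K(l)$ be the net of this instance.

The group of the outer substitution is a **hole group**. The groups of the $\pi_i$ are **probes**, and the boxes $|q_{ij}|$ are **pebbles**. Groups and boxes that come from $l$ are **scheme** groups and boxes. A reduct of $T_K(l)$ is **regular** if no bound atom occurs exactly once as a head. Since probes come in pairs, $T_K(l)$ is regular.

**Lemma 10.**

1. $T_K(l)$ is SN.
2. In its reducts, every box contains a marker lying in none of that box's groups, and atoms of groups are never arguments of calls.
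3. In these reducts, firing a redex of nonzero multiplicity creates no linear group and preserves regularity.

The **set** of a redex consists of the markers inside it. A marker is **direct** in the innermost group containing it, and its **depth** is the number of groups containing it. By Lem. 10(2), every redex has a direct marker. Hence distinct redexes have distinct sets, and these sets determine nesting, depth and directness.

**Lemma 11 (Partners).** Let $(R,f,R')$ be tracked, where $R$ and $R'$ are regular reducts of test nets. Then $f$ maps the sets of the redexes of $R$ onto those of $R'$. A step at a redex is answered at the redex with the corresponding set, called its **partner**.

**Lemma 12 (Reading).** Let $l$ and $r$ be closed. If some triple $(T_K(l),f,T_K(r))$ is tracked for every $K$, then $\mathsf{core}(l)=\mathsf{core}(r)$.

## 7 The Completeness Result

**Theorem 13 (Completeness).** For any schemes $l$ and $r$ of the same sort, the following are equivalent and decidable:

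1. $\mathsf{core}(l)=\mathsf{core}(r)$;
2. $l\theta\cong r\theta$ for every filling $\theta$;
3. the equation $l=r$ is sound.

*Proof.* (1)⇒(2) is Lem. 7, and (2)⇒(3) is Thm. 8.

For (3)⇒(1), we first close both schemes in the same way. Turn a command $l$ into the term $\mu\delta.l$. Bind each free variable $x$ and free name $\alpha$ of the equation by passing from $l$ to

$$\lambda x.(\mu\delta.Z(y,x))[y/l],\qquad\text{resp.}\qquad \mu\alpha.[\alpha](\mu\delta.Z(y;\alpha))[y/l].$$

Finally pass to $[\omega](\mu\delta.Z(y))[y/l]$. Each wrapper uses fresh $Z$ and $y$.

These operations preserve soundness, since their instances are contexts. They also preserve and reflect equality of cores. The first only adds the group receiving the ports. In the others, the box of $l$ is live and no new funnel meets it, so $\mathsf{core}(l)$ reappears as the value of $y$. The hole $Z$ identifies $y$ and the newly bound atoms.

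Now let $l=r$ be closed and sound. For each $K$, the test nets are SN by Lem. 10. Composing the test filling with the substitution of Lem. 9 gives another filling, whose two instances are bisimilar. Hence the test nets are tracked, and Lem. 12 gives (1).

The core of a closed scheme has finitely many boxes, groups and holes. The sources of the atoms of a group, or of a name parameter, consist of finitely many boxes and possibly a final segment of one fixed sequence of atoms. Any remaining entries of a parameter are $\bot$. So (1) is decided by trying the finitely many bijections between boxes, groups and holes. ∎

For example, the two sides of Laurent's renaming axiom $[\alpha]\mu\beta.X(\beta)=X(\alpha)$ have different cores. This recovers its unsoundness for $\rightsquigarrow$, the obstacle identified in [4, 8].

Let $o^X$ be the scheme obtained from an object $o$ by replacing every variable occurrence $x$ with the term hole $X(x)$.

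**Theorem 14 (Greatest Structural Bisimulation).** On plain objects, $\cong$ is a structural equivalence, and it contains every structural equivalence that is a strong bisimulation. Moreover, $o\cong p$ iff $\mathsf{core}(o^X)=\mathsf{core}(p^X)$, so $\cong$ is decidable.

*Proof.* If $o\cong p$, then all instances of $o^X=p^X$ hold in $\cong$, by the third case of Lem. 7. Conversely, $o=p$ is one of these instances. Thm. 13 therefore gives the criterion. It also follows that $\cong$ is generated by the equations $o^X=p^X$ with $o\cong p$.

If a structural equivalence is a strong bisimulation, its generating equations are sound. By Thms. 13 and 8, it is contained in $\cong$. ∎

**Proposition 15.** The greatest congruence that is a strong bisimulation for $\rightsquigarrow$ is not recursively enumerable.

*Proof.* Let $\Omega=(x\,x)[x/\lambda y.y\,y]$, whose only step leads to itself. Let $t$ be a closed $\lambda$-term.

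First, $t$ has a $\beta$-normal form iff $\mathcal N(t)$ reaches a net without redexes. In one direction, a $\beta$-step fires a group. In the other, an irreducible plain reduct of $t$ is a $\beta$-normal term, and unfolding explicit substitutions turns all steps into $\beta$-conversions.

Compare $z[w/t]$ with $z[w/\Omega]$. Suppose $t$ has no normal form. Relate two objects when their nets differ only in groups $[w/B]$ where $w$ is unused and $B$ is a closed box without normal form. This relation is a congruence. It is a strong bisimulation because a step inside such a box is answered by any step inside the other, while all other steps treat the two alike.

Suppose instead that $t$ has a normal form $n$. Then the first net reaches $\mathcal N(z[w/n])$, which is SN and reducible. The second reaches no such net, so they are not bisimilar. Finally, the closed $\lambda$-terms without normal form are not recursively enumerable. ∎

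## 8 Conclusion

We have enlarged the strong bisimulation of [4, 8] as far as equation schemes allow, without changing the reduction of [4]. The result is decidable and incomparable with Laurent's $\sigma$-equivalence. We do not claim that the four laws of Sec. 1, together with $\simeq$, axiomatize it. The complete criterion is equality of cores.

The calculus and its division into plain and meaningful steps are due to [4, 8]. Other strong bisimulation theorems for structural equivalences appear in [1, 2, 3]. Reading a continuation as a stream of arguments goes back to Parigot and is developed in [5, 7, 13]. Our translation combines that idea with the transitions of Krivine's machine. Observing only reductions in contexts was studied by Milner and Sangiorgi [12]. The closest analogues of Thm. 13 that we know concern processes. For a fragment of CCS [6] and a core higher-order calculus [10], strong bisimilarity is structural congruence extended with a distribution law.

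It would be interesting to find a short list of term equations for $\cong$, and to determine the greatest structural bisimulation for calculi that substitute one occurrence at a time.

## A Appendix: Translation to Nets

*Proof of Lem. 3.* Induction on objects gives

$$|o\{x/u\}|=|o|\{x/|u|\},\qquad |o\{\!\{\alpha/^\beta s\}\!\}|=|o|\{\bar\alpha/|s|\cdot\underline{\bar\beta}\}.$$

For terms, the induction is on $|t|\bar v$, with the substitution also applied to $\bar v$. The first identity uses opening at occurrences of $x$. In the second, the underline clause produces $\bar\beta$ at $[\alpha]t$, and $\underline{\bar\beta}$ at $c[\![\gamma/^\alpha s_0]\!]$. Thus an $\mathtt S$- or $\mathtt R$-step executes the group of the contracted operator.

(1) A linear replacement has a linear group. The two sides of $\mathtt{dB}$ have the same translation. The right side of $\mathtt{dM}$ gives $|c|[\bar\alpha/|u|\cdot\underline{\bar\beta}][\bar\beta/\bar v]$, followed by the groups of $\mathtt L$. The group of $\bar\beta$ is linear, and executing it gives the translation of the left side.

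(2) Let $o$ be plain. No $\lambda$ or $\mu$ is translated on a sequence containing a box, since otherwise there would be a $\mathtt{dB}$- or $\mathtt{dM}$-redex. So the redexes of $|o|$ are the groups of the explicit operators, and none is linear. The linear groups come from $\mu$'s, and their values are atoms without underlines. Executing them preserves the set of redexes.

Let $o_1$ be the $\mathtt S$- or $\mathtt R$-reduct at $G$. A linear group other than the parent of $G$ has only linear copies in $|o_1|$. Indeed, its atoms are not values of $G$, and each argument of an opened call lands once on the same surface. We may therefore execute these groups first.

If no linear group remains, executing $G$ is $\mathsf{fire}_G\,\mathcal N(o)$. Otherwise $G=[\bar\alpha/|s|\cdot\underline{\bar\beta}]$ has a linear parent $[\bar\beta/\bar b]$. In $\mathcal N(o)$, the group $G$ becomes $[\bar\alpha/|s|\cdot\bar b]$. Firing it substitutes $|s|$ and leaves $[\alpha_n\alpha_{n+1}\cdots/\bar b]$, where $n$ is the length of $s$. Executing $G$ while keeping its parent gives the same net, with $\beta_i$ in place of $\alpha_{n+i}$.

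In both cases, $\mathsf{fire}_G\,\mathcal N(o)$ arises from $|o_1|$ by executing linear groups. It is therefore uniform, and its normal form is $\mathcal N(o_1)=\mathcal N(o')$. ∎

## B Appendix: Strong Bisimulation

*Proof of Lem. 6.* Put $P=\mathcal N(o)$. Merging, $\mathsf{pur}$ and straightening do not change which groups hold a box. This gives the bijection.

**Bundles.** By (B1), firing and linear execution act on whole bundles. By (B2), the values of a bundle are substituted only into bundles. So the bundling is inherited by the result, and a box in a bundle is never opened. Hence $\mathsf{mer}$ commutes with firing.

Merging preserves uniformity and the multiplicity of each group. It also preserves whether an atom occurs on the surface of its own group's body. So it commutes with $\mathsf{lin}$. Since executions commute,

$$\mathsf{pur}(\mathsf{mer}(\mathsf{lin}(\mathsf{fire}_G P)))=\mathsf{nf}(\mathsf{fire}_G(\mathsf{mer}\,P))=\mathsf{nf}(\mathsf{fire}_G(\mathsf{pur}(\mathsf{mer}\,P))).$$

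This proves the lemma when no tip is straightened.

**Funnels.** Consider a net and the same net with some tips straightened. They have the same linear groups and the same bindings to $\bot$. Distinct funnels share no group, because each group of a funnel determines its neighbours. We check that a firing, a linear execution, or the propagation of $\bot$ leaves the two nets so related. Fix a funnel $H_0,\dots,H_r$ and consider the group that acts.

- *A group outside the funnel.* It copies or erases the whole funnel, acts inside its boxes, or substitutes into the values of $H_r$. The last action creates no underline. If the group mentions an atom of some $H_i$, then it and its scope lie inside a box allowed by (F2). So all copies are funnels.
- *$H_i$ with $0<i<r$, fired or linear.* It disappears. Its values go to $H_{i-1}$ and into boxes of $H_0,\dots,H_{i-1}$. The remaining groups form a funnel.
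- *$H_r$.* Its executed values move in the same way, and a value $\bot$ propagates down the whole funnel. If part of $H_r$ remains, that part ends the funnel. Otherwise $H_{r-1}$ has no underlined value left and ends it. When this happens with $r=1$, the difference between the two nets has disappeared.
- *$H_0$, fired.* Its boxes are erased. In the unstraightened net, $H_0$ disappears and $H_1$ becomes unused. In the straightened net, there remains an unused group whose values are the atoms of $H_1$. Then $H_1$ is linear, and executing it leaves a renamed copy of $H_1$ without underlines. The results are equal if $r=1$. Otherwise they differ by straightening the tip of $H_1,\dots,H_r$. ∎

*Proof of Lem. 7.* Each operation also acts on nets. A context substitutes a sequence without underlines for the outer ports, if there are any, and surrounds the body. A filling replaces leaves by bodies. The third operation replaces each call $x\langle\bar v\rangle$ by $|t\{y/x\}|\bar v$, which uses every entry of $\bar v$ once, on the surface.

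In each case linear groups stay linear, so $\mathcal N(\Phi o)=\mathsf{lin}(\Phi\,\mathcal N(o))$. Atoms of bundles occur in no call or hole. Atoms of funnels occur in calls or holes only inside the boxes allowed by (F2). Hence bundles and funnels survive $\Phi$.

Moreover, $\Phi$ commutes with $\mathsf{mer}$ and with straightening, and $\mathsf{pur}\circ\Phi\circ\mathsf{pur}=\mathsf{pur}\circ\Phi$. Normalizing as in the preceding proof, we find that $o\rhd Q$ implies $\Phi o\rhd\mathsf{nf}(\Phi Q)$. The latter net depends only on $Q$. ∎

## C Appendix: Observations

*Proof of Lem. 9.* We first show how to count markers, and then how to follow them.

**Counting.** Take two SN nets of objects, with marker variables $m_1,\dots,m_n$. They have finitely many reducts. Let $M$ exceed the number of markers in any reduct, and let $\tau_0$ replace $m_i$ by $m_i$ followed by $M^i$ substitutions $[w/\Omega]$. We claim that the relation $R\tau_0\sim R'\tau_0$ between reducts is a bisimulation preserving the number of occurrences of each $m_i$.

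A reduct of $R\tau_0$ is a reduct $S$ of $R$ decorated with groups $[w/|\Omega|]$. Its steps are the steps of $S$, loops inside $\Omega$, and deletions of one decoration. It is SN iff it has no decoration.

Let $h$ be the greatest length of a reduction from any of its SN reducts. This is invariant under bisimilarity, and it equals the greatest length of a reduction from $S$. So the steps of $S$ are exactly those that decrease $h$, and they must be answered by steps of the same kind.

The number of decorations is the least number of $h$-preserving steps needed to reach an SN net, so it too is invariant. In $R\tau_0$ it equals $\sum_i k_iM^i$, where $k_i<M$ counts $m_i$. This proves the claim.

**Following.** Now let $M$ bound the number of markers in the reducts of $\mathcal N(o)$ and $\mathcal N(p)$, and let $H$ bound the lengths of their reductions. Put $k=M(H+1)$. With new markers $e,d_1,\dots,d_k$, replace each old marker $m$ by

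$$e\,\big[\,w/\ m[w/d_1]\cdots[w/d_k]\,\big].$$

Call the outer group an *envelope* and the inner groups *tags*. The resulting nets are SN. Let $\tau$ be this substitution followed by the corresponding $\tau_0$. If $\mathcal N(o\tau)\sim\mathcal N(p\tau)$, the tagged nets are related by a bisimulation that preserves counts.

Counts distinguish three kinds of step:

- A step of the underlying net changes the count of $e$, or changes no count at all.
- Erasing an envelope lowers the count of an old marker and keeps that of $e$.
- Erasing a tag lowers only the count of its $d_j$.

The *colour* of an old marker is its variable together with its set of erased tags. Related nets with all envelopes present have the same multiset of colours. To see this, erase the envelopes one at a time: each change of counts reveals one colour.

Initially, and after each underlying step, erase in every envelope on the left a tag whose index has not been used before. There are enough indices, and the right side must erase tags with the same indices. The colours are then pairwise distinct, so they define a bijection $f$. On both sides, removing the newest index from a colour gives the colour of the marker it was copied from. Hence the triples so obtained form a tracking. ∎

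*Proof of Lem. 10.* Throughout reduction, a call with a bound head forms the entire body of a probe's box. Its arguments are $K$ pebbles followed by the ports of that box. Only scheme boxes and pebbles are ever opened, since all other boxes are bound to unused atoms. No other call has an atom of a group as an argument.

A scheme box, the box of a hole group, and a pebble each have a marker as head. The box of a probe contains its pebbles until a box is opened in it, and then has a marker as head. This gives (2).

For (1), assign weights as follows.

- The first $K$ ports of scheme boxes and pebbles weigh 1. Other ports and free atoms weigh 0.
- An atom of a group weighs as much as its value.
- A body weighs the sum of its head and all the values of its groups. A box weighs one more than its body.

All weights are finite, and pebbles weigh 1. Opening replaces each port by a value of the same weight. So executions never increase weight, and executing a binding to a box removes a positive summand. Every step therefore decreases the total weight.

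For (3), let $G$ have nonzero multiplicity, and let $a$ be an atom of a remaining group. If $a$ is bound inside an executed value, or occurs in none, its pattern of occurrences is unchanged. If $a$ is an underlined value of $G$, it acquires the occurrences of an atom of $G$. These number at least two, or lie inside a box. If $a$ occurs free in a box of $G$, it still occurs inside a copy of that box or inside a probe, and so away from its own group's surface. In each case the group stays non-linear and the number of occurrences does not decrease. ∎

*Proof of Lem. 11.* If a redex has multiplicity $k\ne1$, its set consists of the markers that do not have exactly one copy. The answering redex therefore has the same set and multiplicity. Consequently, steps of multiplicity one are answered by steps of multiplicity one.

By regularity and Lem. 10, a redex of multiplicity one sends its boxes to groups on a single surface, its *target*. The target lies inside a box of another group of the same body. The step has the following effects:

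- A group enclosing the target but not the redex gains the whole set of the redex.
- A group on the target gains the markers of the boxes it receives, some of them direct.
- Every other surviving redex keeps its set.

The markers whose depth increases are exactly those of the fired redex. Among them, the formerly direct ones are those that now have least depth.

We argue by induction on the greatest length of a reduction from $R$, identifying markers along $f$ and along steps of multiplicity one. It suffices to show that $R$ and $R'$ have the same family of sets. The claim about partners then follows by comparing depths before and after a step.

If $R$ has no redex of multiplicity one, we are done. Otherwise choose such a redex $G$ of least depth, and leftmost in its body. The group $H$ of that body enclosing the target has multiplicity different from one. So do all groups enclosing $G$. Let $A$ and $S$ be the sets of $G$ and $H$, and let $H'$ be the redex of $R'$ with set $S$.

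Fire $G$, and let $G'$ answer. By induction, the results have the same family $\mathcal F$. Its least member containing $S$ is $S\cup A$, and no marker of $A$ is direct in it. So $H'$ gains $A$ and is not on the target of $G'$. Hence it gains the whole set of $G'$, which must be $A$.

The members of $\mathcal F$ strictly containing $S\cup A$ are the sets of the groups enclosing $G$. Their multiplicities differ from one, so they are also sets of groups of $R'$. Those groups enclose $G'$ and keep their sets. Thus, on both sides, the family before the step consists of:

- $A$;
- the members of $\mathcal F$ contained in $A$ that avoid the markers of least depth in $A$;
- the members of $\mathcal F$ strictly containing $S\cup A$;
- the sets $F\setminus A$, for the remaining $F\in\mathcal F$ with $F\not\subseteq A$.

The two families are therefore equal. ∎

## D Appendix: Reading a Core

*Proof of Lem. 12.* We ignore the group $[\bar\delta/\bar\omega]$ of the outer wrapper, which is common to both sides.

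**Descriptions.** A **cell** is a live box or a twin class of dead boxes. The cells are the boxes of the core. The **proper sources** are the cells and the ports of live boxes. The groups of the core are those carrying a proper source, and each of their atoms is determined by a pair (group, source). Up to underlines, the core is therefore determined by the following *description*:

- the cells, and which of them are live;
- for each group, its location (a cell or the top level), the proper sources it carries, and its parent if it inherits one;
- for each hole, its metavariable, its location, and the pair or $\bot$ at each entry of its parameters.

The *$K$-description* keeps only the first $K$ ports of each box and the first $K$ entries of each name parameter. An entry whose source is discarded is read as $\bot$. Take $K$ larger than the number of boxes of $l$ and $r$, and so large that every group carrying a port of a box carries one of its first $K$ ports.

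Let $(T,f,T')$ be the tracked triple for $K$. By Lems. 10 and 11, we may fire redexes of nonzero multiplicity on the left, and their partners on the right, while remaining in the tracking. Anything defined from marker variables, sets of redexes and copies is then the same on both sides. We call such information *observable*. We first show that the $K$-description is observable.

**Runs.** Fix an order of the groups in each body. After a redex $G$ is fired, its *receivers* are the redexes in which a copy of a direct marker of $G$ is direct. They are the children of $G$ that get a box, and the probes in which its box is opened. A receiver belongs to a filling iff it lies directly in a hole group. A probe is identified by the pebbles it contained before the step.

A *run* is a sequence $G_0,\dots,G_k$ in which $G_0,\dots,G_{k-1}$ are fired in turn and each $G_{i+1}$ is a receiver of $G_i$. Each group in a run lies in the scope of the earlier ones, so it is not copied before it is reached. Runs thus follow the tree of descendants of $G_0$, where a probe counts as a child of the group binding its head.

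A run *conveys* a marker $a$ of $G_0$ if $G_k$ contains a copy of $a$ whose depth within $G_k$ equals the depth of $a$ within $G_0$. This happens exactly when $G_k$ carries or opens the box of $G_0$ containing $a$. Any other copy in $G_k$ lies under at least one more group.

Two markers of a redex are *inseparable* if the same runs convey them. This is observable, and it holds iff their boxes are carried by the same groups.

**Cells and Holes.** In $T$, scheme redexes, hole groups and probes are distinguished by their direct markers. No group of a filling carries a dead box. By the choice of $K$, each live box is carried by a group whose only atom is the head of a probe.

So the classes of inseparable markers in scheme redexes are the cells, and a cell is live iff some run conveys it to a probe. Hence $f$ induces bijections on cells and on holes, preserving liveness and metavariables.

**Groups.** We use two kinds of *exploration*.

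- To explore a scheme redex of $T$, take the tree of runs from it.
- To explore the ports of a live box $B$, fix a run conveying $B$ to a probe $W$. Since $B$ is outside the scopes of the fired groups, it arrives unchanged and is opened on the pebbles of $W$. Identify this copy with $B$. The children of its port sequence are the redexes in which one of these pebbles is direct. Take the trees of runs from them.

An exploration is *initial* if it starts from ports, or from a redex that inherits no proper source. This is observable: a scheme redex inherits a proper source iff a copy of one of its direct markers is direct at a node of an exploration other than its own.

Each group $G$ of the core is reached exactly once in the initial explorations. At that point we observe the following data.

1. *Its parent.* This is the preceding node or the explored port sequence, if there is one.
2. *Its sources.* The group now holds a copy of each box it carried, and the $j$-th pebble for each port $j\le K$ it carried. Its direct markers identify them.
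3. *Its location.* If no redex strictly contains $G$, it is at the top level. Otherwise let $H$ be the least such redex. The group $G$ is outside the scope of $H$ and inside the scopes of the earlier groups of its run. So neither $H$ nor a descendant of $H$ has been fired in that run, and inseparability among the original boxes of $H$ is unchanged. Take the direct markers $m$ of $H$ that the run has not moved and that are inseparable from the markers of $G$. They identify the cell containing $G$. If $H=W$, they identify $B$.
4. *Its occurrences in holes.* Entry $i$ of a hole is $(G,s)$ iff a run from $G$, whose later nodes belong to that hole's filling, conveys $s$ to a probe of $\pi_i$.

The argument of item 3, applied in $T$, also locates each hole group. Thus the $K$-descriptions are isomorphic.

There are only finitely many bijections between cells, groups and holes. One of them, $\iota$, is therefore induced for infinitely many $K$. Each fact in a description appears in the $K$-description for all large $K$, so $\iota$ is an isomorphism of the full descriptions.

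**Underlines.** Fix a large $K$ and a tracking that induces $\iota$. Suppose that $G$ is underlined in $\mathsf{core}(l)$ and $\iota G$ is not underlined in $\mathsf{core}(r)$. Both groups hold a box and inherit a proper source, and they are partners.

Let $s$ be a box held by a scheme group, or one of the first $K$ ports of a live box. The number $\#s$ of scheme groups carrying $s$ is observable, by counting the runs that convey it. We will fire partners until this number differs on the two sides. In the experiments below, the box $s$, or the box whose port is $s$, is neither copied nor erased. In the latter case all steps take place inside that box, so it stays live.

*Case 1: the atoms of $G$ occur.* Neither group is a tip, so $G$ is underlined in $T$ and $\iota G$ is not underlined in $T'$. Let $s$ be inherited by $G$, and fire both groups. Groups inside their boxes are copied equally often. The group $G$ disappears, whereas a part of $\iota G$ carrying $\iota s$ remains. So $\#\iota s=\#s+1$, a contradiction. By symmetry, underlines agree on all used groups.

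*Case 2: the atoms of $G$ do not occur.* Consider the two cores before straightening. The group $G$ is not a tip, since it stays underlined. By Case 1, $\iota G$ is not a tip either. So $\iota G$ is not underlined in $T'$.

Take the longest sequence $G=H_0,\dots,H_i$, with $i\ge0$, that lies in one body and satisfies (F2). Since $G$ is underlined and is not a tip, $H_i$ is underlined. Its parent $F$ is a group, because ports are never underlined. By maximality, $F$ lies in another body or has an occurrence outside $H_0,\dots,H_i$. Let $s$ be a proper source carried by $F$.

In $T$, erase $H_0,\dots,H_i$ in turn. The first remaining group is always unused, and a group that becomes linear is absorbed by its predecessor. These steps remove only whole fillings, so the nets stay regular and $T'$ answers with the partners.

As in the last case of App. B, each answer leaves an unused group without underlines, which absorbs the next group of the sequence. At the end, $T'$ retains a group whose values are the atoms of $\iota F$, and $T$ retains no counterpart. The group $\iota F$ is not linear, by the choice of $i$.

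Apart from $F$ and $\iota F$, corresponding surviving groups have the same patterns of occurrences, so they become linear together. The group $F$ may become linear, which can only lower $\#s$. Hence $\#\iota s>\#s$, again a contradiction.

By symmetry, $\iota$ preserves and reflects underlines. Therefore $\mathsf{core}(l)=\mathsf{core}(r)$. ∎
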